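\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,times}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\softmax}{softmax}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Constant Regret of Cautiously Adaptive Optimistic Hedge:\\ A Short Proof by Linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{haluo} recently introduced Cautiously Adaptive Optimistic Hedge (CAOH). They proved that under self-play, in any general-sum game with $n$ players and at most $d$ actions each, its external regret never exceeds $5120\sqrt n\log d$. Their proof takes twenty lemmas, many of which serve to track the strategies in Hellinger distance while the step sizes change. We give a self-contained proof with five lemmas, for the same algorithm and the same parameters. It replaces all the Hellinger estimates by one linearization of expectations, which follows from $e^y\ge1+y$, and it treats changes of step size as part of the remainder of that linearization. As a by-product, the constant $5120$ becomes $512$.
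\end{abstract}

\section{Introduction}\label{sec:intro}
When the players of a repeated game learn independently, the largest of their external regrets determines how well their average play approximates a coarse correlated equilibrium \citep{cbl}. An adversary can force regret of order $\sqrt T$ in $T$ rounds. Opponents who follow a common learning rule are more predictable, and optimistic algorithms profit from this \citep{rs,sals}.

Optimistic Hedge is the standard algorithm of this kind. With a small constant step size its self-play regret is bounded in $T$ \citep{hahorizon}, but can be exponential in the size of the game \citep{deek}. \citet{haluo} obtained regret $O(\sqrt n\log d)$ by changing only the step size. Their algorithm, CAOH, takes a few lines to state, while its self-play analysis fills a section and four appendices. This gap motivates our question:
\begin{center}
\itshape How much of that analysis does the constant regret bound need?
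\end{center}

\paragraph{Contributions.}
We prove the main theorem of \citet{haluo} in full by a shorter argument. We keep their plan, which is to bound a normalized soft regret through second differences of the losses. The savings come from three changes.
\begin{itemize}
\item \emph{One linearization controls every comparison between rounds.} Tilting a distribution by $e^\xi$ changes the mean of a bounded function $h$ by $\Cov(h,\xi)$, up to the centered log-moment generating function of $\xi$. This remainder and the variance of $\xi$ both add over independent players. No distance between strategies is needed.
\item \emph{Changes of step size belong to the remainder.} An increment of soft regret is already quadratic in the motion of the strategy. A first-order bound in the step size is therefore enough, and it uses only the fact that entropy is at most $\log d$. The negative term of the regret inequality pays for these changes directly.
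\item \emph{The feedback between players closes in one linear inequality.} We put the single-player analysis in the form of a regret bounded by variation in utilities (RVU) inequality, with second differences in place of first differences. The usual RVU argument then finishes the proof.
\end{itemize}

\section{Related work}\label{sec:related}
\paragraph{No-regret learning in games.}
RVU inequalities are due to \citet{sals}. \citet{swap} and \citet{convex} observed that if the regret in such an inequality is nonnegative, then combining the players' inequalities bounds their total movement, and hence each player's regret. Our last step is this argument, applied to a quantity that is bounded below.

\paragraph{Constant regret bounds.}
\citet{lfo} and \citet{alm} obtained horizon-independent regret with higher-order predictions. \citet{morm} proved the bound $96\sqrt n(2+\log d)$ for Multiplicatively Optimistic Regret Matching, using the Hellinger distance of product distributions to reach $\sqrt n$. These analyses rely on their own update rules and do not give a bound for CAOH.

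\paragraph{Optimistic Hedge.}
\citet{dfg} introduced the variance form of the RVU inequality and the study of higher differences of the losses. \citet{halog} obtained regret $O(\sqrt n\log d\log T)$. Two devices from the latter paper reappear here: writing a variance through pairs of actions, and treating a perturbation of the joint logits as a sum of independent variables.

\paragraph{Cautious optimism.}
\citet{cautious} proposed slowing down a player whose regret is very negative, and CAOH follows this principle. The analysis of \citet{haluo} is the only earlier proof of their theorem that we know. From it we take the normalized soft regret and its lower bound, the decomposition of its increments, and the summation by parts that reduces prediction errors to second differences. We prove everything that we use. Table~\ref{tab:compare} lists the parts of their proof that we replace. Our inequality for tilts, Lemma~\ref{lem:tilt}(a), is elementary, and we claim only its use here as new.

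\begin{table}[t]
\centering\small
\caption{The two proofs compared. Lemma numbers in the middle column are those of \citet{haluo}.}
\label{tab:compare}
\smallskip
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.27\linewidth}>{\raggedright\arraybackslash}p{0.41\linewidth}>{\raggedright\arraybackslash}p{0.25\linewidth}@{}}
\toprule
Task & \citet{haluo} & This paper\\
\midrule
Combining the opponents & Hellinger inequalities (A.3, A.4) & Lemma~\ref{lem:diff}\\
Second differences of losses & Geometric means of strategies (D.4, 4.8) & Lemma~\ref{lem:diff}\\
Variances under a moving strategy & Weighted movement of square roots (D.2, D.3) & Lemma~\ref{lem:diff}\\
One change of step size & Variance of log-probabilities (A.5) & Entropy is at most $\log d$\\
All changes of step size & Summed changes and their squares (4.6) & Part of the negative term\\
\bottomrule
\end{tabular}
\end{table}

\section{Problem setup, algorithm, and main result}\label{sec:setup}

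\subsection{Setup and notation}
There are $n$ players. Player $i$ has action set $[d_i]=\{1,\dots,d_i\}$ and loss function $\ell_i:\prod_j[d_j]\to[0,1]$, and $d=\max_id_i$. In round $t\ge1$, player $i$ picks a distribution $x_i^t$ on $[d_i]$. It then sees the vector $\ell_i^t$ whose entry $a$ is the mean of $\ell_i(a,\cdot)$ under $\bigotimes_{j\ne i}x_j^t$. Put $L_i^t=\sum_{\tau=1}^t\ell_i^\tau$. The external regret is
\[
 R_i^T=\sum_{t=1}^T\ip{x_i^t}{\ell_i^t}-\min_aL_{i,a}^T .
\]
Logarithms are natural, and $\softmax(z)$ is the distribution proportional to $(e^{z_a})_a$.

\subsection{Cautiously Adaptive Optimistic Hedge}
Fix a base inverse step size $\beta>0$ and let $\Lambda_d=16(1+\log d)$. For $g\in\mathbb R$ and $b>0$ define
\[
 B(g)=\sqrt{\beta^2+(g/\Lambda_d)^2},\qquad
 F_{i,t}(b)=\sum_{\tau=1}^t\ip{x_i^\tau}{\ell_i^\tau}+b\log\Bigl(\frac1{d_i}\sum_ae^{-L_{i,a}^t/b}\Bigr).
\]
CAOH \citep[Algorithm~1]{haluo} starts from $\hat R_i^0=0$ and $L_i^0=\ell_i^0=0$. In round $t\ge1$, its inverse step size, strategy and \emph{soft regret} are
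\begin{equation}\label{eq:caoh}
 \beta_{i,t}=B(\hat R_i^{t-1}),\qquad
 x_i^t=\softmax\Bigl(-\frac{L_i^{t-1}+\ell_i^{t-1}}{\beta_{i,t}}\Bigr),\qquad
 \hat R_i^t=F_{i,t}(\beta_{i,t}).
\end{equation}
By the Gibbs variational formula, the second term of $F_{i,t}(b)$ is $-\min_q\{\ip q{L_i^t}+b\KL(q\|\mathbf 1/d_i)\}$, where $q$ ranges over distributions on $[d_i]$. This expression extends to $b=0$, and the divergence in it lies in $[0,\log d]$. Hence
\begin{equation}\label{eq:lip}
 F_{i,t}(0)=R_i^t,\qquad |F_{i,t}(b)-F_{i,t}(b')|\le|b-b'|\log d\quad(b,b'\ge0).
\end{equation}

\subsection{Main result}
\begin{theorem}[Constant regret under self-play]\label{thm:main}
Suppose that all players follow \eqref{eq:caoh} with the same $\beta\ge128\sqrt n$. Then
\[
 R_i^T\le4\beta\log d\qquad\text{for all players $i$ and all $T\ge1$.}
\]
\end{theorem}
\noindent At $\beta=128\sqrt n$ the bound is $512\sqrt n\log d$. This implies Theorem~3.1 of \citet{haluo}, which gives $5120\sqrt n\log d$ for that value of $\beta$.

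\section{Analysis}\label{sec:analysis}
Regret is zero when $d=1$, so we assume $d\ge2$. We also assume $\beta\ge128$ throughout. A \emph{learner} is a run of \eqref{eq:caoh}, with at most $d$ actions, on arbitrary loss vectors with entries in $[0,1]$. We omit the index $i$ when only one learner is involved.

Set $\ell^{-1}=0$, $\beta_0=\beta$ and $\eta_t=1/\beta_t\le1/\beta$. Write $\Delta\ell^t=\ell^t-\ell^{t-1}$ and $\Delta^2\ell^t=\ell^{t+1}-2\ell^t+\ell^{t-1}$. Let $s_0=0$ and $s_t=|\hat R^t-\hat R^{t-1}|$ for $t\ge1$. Since $|B'|\le1/\Lambda_d$,
\begin{equation}\label{eq:step}
 |\beta_{t+1}-\beta_t|\le s_t/\Lambda_d\qquad(t\ge0).
\end{equation}
We view vectors as functions of an action, and write $\E_t$, $\Var_t$, $\Cov_t$ for moments under $x^t$. For $t\ge1$, define the \emph{prediction error} $p_t$, the \emph{loss variance} $v_t$ and the \emph{movement} $m_t$ by
\begin{gather*}
 p_t=\eta_t^2\bigl[\Var_t(\Delta\ell^t)+\Var_t(\Delta\ell^{t-1})\bigr],\qquad
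 v_t=\eta_t^2\Var_t(\ell^{t-1}),\\
 m_t=p_t+v_t+\eta_t(s_t+s_{t-1}).
\end{gather*}
The last term of $m_t$ will pay for all changes of step size. For a fixed horizon $T\ge1$, put
\[
 P=\sum_{t=1}^Tp_t,\qquad M=\sum_{t=1}^T\eta_t^2m_t,\qquad
 S=P+\frac{\beta^2}{100}M,\qquad D=\sum_{t=0}^{T-1}\|\Delta^2\ell^t\|_\infty^2 .
\]

\subsection{From external regret to normalized soft regret}
Following \citet{haluo}, we bound the \emph{normalized soft regret} $\bar R^t=\hat R^t/\beta_{t+1}$. The definition of $B$ gives
\begin{equation}\label{eq:circle}
 (\bar R^t/\Lambda_d)^2+(\beta/\beta_{t+1})^2=1,
\end{equation}
so $\bar R^t>-\Lambda_d$. The theorem follows from this lower bound and two lemmas.

\begin{lemma}[Second-order RVU inequality]\label{lem:rvu}
Every learner satisfies $\displaystyle\bar R^T\le\frac{2+200D}{\beta^2}-S$.
\end{lemma}

\begin{lemma}[Smoothness under self-play]\label{lem:smooth}
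In the setting of Theorem~\ref{thm:main}, $D_i\le5+\frac52\sum_{j\ne i}S_j$ for every player $i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W=\max_i(2+200D_i)/\beta^2$. For every player $j$, Lemma~\ref{lem:rvu} gives both $\bar R_j^T\le W$ and $S_j\le W+\Lambda_d$. By Lemma~\ref{lem:smooth} and $\beta^2\ge16384n$,
\[
 W\le\frac{1002+500n(W+\Lambda_d)}{\beta^2}\le\frac1{16}+\frac{W+\Lambda_d}{32}.
\]
Thus $W\le(2+\Lambda_d)/31\le1+\log d$.

Now fix a player with $R^T>0$. Consecutive step sizes differ by a factor of at most $1.001$ (Lemma~\ref{lem:incr} below), so \eqref{eq:lip} gives
\[
 0<R^T\le\hat R^T+\beta_T\log d\le\beta_{T+1}(\bar R^T+1.001\log d).
\]
Hence $-1.001\log d<\bar R^T\le1+\log d$. In particular $|\bar R^T|\le\Lambda_d/15$, and \eqref{eq:circle} yields $\beta_{T+1}\le1.01\beta$. Since $1\le1.5\log d$, we obtain $R^T\le1.01\beta(1+2.001\log d)\le4\beta\log d$.
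\end{proof}

\subsection{Second-order RVU inequality for normalized soft regret}
We use two one-round estimates, proved in Appendices~\ref{app:soft} and~\ref{app:diff}. The first is a variance form of the increment decomposition of \citet{haluo}.

\begin{lemma}[Increments of soft regret]\label{lem:incr}
For every learner and $t\ge1$, we have $\eta_t(\hat R^t-\hat R^{t-1})=\alpha_t-\gamma_t+\varepsilon_t$, where
\[
 0\le\alpha_t\le0.6\,p_t,\qquad \gamma_t\ge0.4\,v_t,\qquad |\varepsilon_t|\le\eta_ts_{t-1}/16 .
\]
Moreover, $s_t\le\eta_t$, $m_t\le5\eta_t^2$, and $\eta_{t-1}$ and $\eta_t$ differ by a factor of at most $1.001$.
\end{lemma}

The second is the linearization. We apply it twice: here to two copies of one learner, and in Section~\ref{sec:smooth} to the opponents of a player.

\begin{lemma}[Differences of expectations]\label{lem:diff}
Let $j$ range over a finite list of learners, with repetitions allowed, and let $\E_t$ and $\Var_t$ refer to the product distribution $\bigotimes_jx_j^t$. Let $h$ be a function of the joint action with values in an interval of length one. Then
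\begin{align}
 |\E_{t+1}h-\E_th|&\le\Bigl(5\Var_t(h)\sum_jm_{j,t}\Bigr)^{1/2}+3\sum_jm_{j,t}&&(t\ge1),\label{eq:first}\\
 |\E_{t+1}h-2\E_th+\E_{t-1}h|&\le\Bigl(5\Var_t(h)\sum_jp_{j,t}\Bigr)^{1/2}+6\sum_jm_{j,t}&&(t\ge2).\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rvu}]
We show that
\begin{equation}\label{eq:sandwich}
 \bar R^T+\frac{\beta^2}{10}M\ \le\ P\ \le\ \frac1{\beta^2}+34M+4\sqrt{MD}.
\end{equation}
This suffices. Indeed, $68\le0.01\beta^2$ and $8\sqrt{MD}\le0.08\beta^2M+200D/\beta^2$, so \eqref{eq:sandwich} gives
\[
 \bar R^T+P+0.1\beta^2M\le2P\le\frac{2+200D}{\beta^2}+0.09\beta^2M .
\]

\emph{Step 1: the lower bound on $P$.}
We have $\bar R^t=f(\hat R^t)$ for $f(g)=g/B(g)$, and $f'=\beta^2/B^3$. Between $\hat R^{t-1}$ and $\hat R^t$, the function $B$ stays within $s_t/\Lambda_d\le1/16$ of $\beta_t\ge128$. So $f'$ stays within one percent of $\beta^2\eta_t^3$ there. Put $r_t=\eta_t(\hat R^t-\hat R^{t-1})$, so that $|r_t|=\eta_ts_t$. The mean value theorem gives
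\[
 \bar R^t-\bar R^{t-1}\le\beta^2\eta_t^2\,(r_t+0.01|r_t|).
\]
By Lemma~\ref{lem:incr} and $|r_t|\le\alpha_t+\gamma_t+|\varepsilon_t|$,
\[
 r_t+0.5|r_t|\le1.5\alpha_t-0.5\gamma_t+1.5|\varepsilon_t|\le0.9p_t-0.2v_t+0.1\eta_ts_{t-1}.
\]
Combining these two bounds with the definition of $m_t$ and with $\beta\eta_t\le1$, we get
\[
 \bar R^t-\bar R^{t-1}+0.1\beta^2\eta_t^2m_t\le p_t+\beta^2\eta_t^3\,(0.2s_{t-1}-0.39s_t).
\]
Sum over $1\le t\le T$. The last terms have a nonpositive sum, because $s_0=0$ and $0.2\eta_{t+1}^3\le0.39\eta_t^3$. Since $\bar R^0=0$, this proves the left inequality in \eqref{eq:sandwich}.

\emph{Step 2: the upper bound on $P$.}
For a pair of actions, let $z^t(a,a')=\ell_a^t-\ell_{a'}^t\in[-1,1]$, and put $h^t=\frac12[(z^t)^2-(z^{t-1})^2]$. Then $h^0=0$, $|h^t|\le\frac12$ and $|h^t|\le|z^t-z^{t-1}|$. Take moments of $h^t$ over two independent actions of the learner. For every $\tau\ge1$ this gives
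\[
 \E_\tau h^t=\Var_\tau(\ell^t)-\Var_\tau(\ell^{t-1}),\qquad
 \eta_t^2\Var_t(h^t)\le2\eta_t^2\Var_t(\Delta\ell^t)\le2p_t .
\]
Expanding the two variances in $p_t$ by bilinearity shows that
\[
 p_t=\eta_t^2\,\E_t(h^t-h^{t-1})-2\eta_t^2\Cov_t(\ell^{t-1},\Delta^2\ell^{t-1}).
\]
The covariance term has absolute value at most $2\eta_t\sqrt{m_t}\,\|\Delta^2\ell^{t-1}\|_\infty$. We sum it by Cauchy--Schwarz and sum the first term by parts:
\begin{equation}\label{eq:parts}
 P\le\eta_T^2\,\E_Th^T+\sum_{t=1}^{T-1}\bigl(\eta_t^2\,\E_th^t-\eta_{t+1}^2\,\E_{t+1}h^t\bigr)+2\sqrt{MD}.
\end{equation}
Inequality \eqref{eq:first}, for two copies of the learner, gives
\[
 \eta_t^2\,|\E_{t+1}h^t-\E_th^t|\le\sqrt{20\,p_t\,\eta_t^2m_t}+6\eta_t^2m_t\le\tfrac12p_t+16\eta_t^2m_t .
\]
By \eqref{eq:step} and $\eta_{t+1}\le1.001\eta_t$, we also have
\[
 |\eta_{t+1}^2-\eta_t^2|=\eta_t\eta_{t+1}(\eta_t+\eta_{t+1})\,|\beta_{t+1}-\beta_t|\le\eta_t^3s_t\le\eta_t^2m_t .
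\]
So each summand in \eqref{eq:parts} is at most $\frac12p_t+17\eta_t^2m_t$. Therefore $P\le\frac1{2\beta^2}+\frac12P+17M+2\sqrt{MD}$, which is the right inequality in \eqref{eq:sandwich}.
\end{proof}

\subsection{Smoothness under self-play}\label{sec:smooth}
In \eqref{eq:second} the movement appears only outside the square root. Squaring turns it into $m_t^2\le5\eta_t^2m_t$, which carries the same weight as the terms of $M$. This is the reason for passing to second differences.

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
The terms $t=0$ and $t=1$ of $D_i$ are at most $1$ and $4$. For $t\ge2$, apply \eqref{eq:second} to the opponents of $i$ and to $h=\ell_i(a,\cdot)$, for each action $a$. Since $\Var_t(h)\le1/4$, squaring and Cauchy--Schwarz give
\[
 \|\Delta^2\ell_i^t\|_\infty^2\le\frac52\sum_{j\ne i}p_{j,t}+72n\sum_{j\ne i}m_{j,t}^2
 \le\frac52\sum_{j\ne i}\bigl(p_{j,t}+144n\,\eta_{j,t}^2m_{j,t}\bigr).
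\]
Sum over $2\le t\le T-1$ and use $144n\le\beta^2/100$.
\end{proof}

\section{Conclusion}
The constant regret of CAOH follows from a second-order RVU inequality, a matching smoothness bound, and the lower bound on normalized soft regret. A single linearization supplies the comparisons between strategies that the first two require. The proof improves the numerical constant but not the order $\sqrt n\log d$, and it does not decide whether that order is optimal.

\section*{AI use statement}
An AI model (Claude) found the proof and wrote this paper. The proof has not been checked by a proof assistant or by numerical experiment.

\appendix
\section{A Basic Lemma}\label{app:basic}
For a distribution $X$ on a finite set and a real function $\xi$ on that set, let $\psi_X(\xi)=\log\E_Xe^{\xi-\E_X\xi}$. Like the variance, $\psi_X$ is additive over independent summands.

\begin{lemma}[Exponential tilts]\label{lem:tilt}
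Let $Y$ be the distribution proportional to $Xe^\xi$.
\begin{itemize}
\item[(a)] If $h$ has values in an interval of length one, then $|\E_Yh-\E_Xh-\Cov_X(h,\xi)|\le\psi_X(\xi)$.
\item[(b)] If $\xi$ has values in an interval of length $0.1$, then $0.4\Var_X(\xi)\le\psi_X(\xi)\le0.6\Var_X(\xi)$.
\end{itemize}
\end{lemma}
\begin{proof}
After adding constants, we may assume $\E_X\xi=0$ and $0\le h\le1$. Write $\psi=\psi_X(\xi)$, so that $Y=Xe^{\xi-\psi}$.

(a) The function $w=e^{\xi-\psi}-1-(\xi-\psi)$ is nonnegative, and $\E_Xw=\psi$. Hence
\[
 \E_Yh-\E_Xh-\Cov_X(h,\xi)=\E_X[wh]-\psi\,\E_Xh
\]
is a difference of two numbers in $[0,\psi]$.

(b) Since $|\xi|\le0.1$, Taylor's theorem gives $0.45\xi^2\le e^\xi-1-\xi\le0.56\xi^2$. So $u=\E_Xe^\xi-1$ lies between $0.45\Var_X(\xi)$ and $0.56\Var_X(\xi)\le0.01$. Finally, $\psi=\log(1+u)$ lies between $u/1.01$ and $u$.
\end{proof}

\section{Soft Regret}\label{app:soft}
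\begin{proof}[Proof of Lemma~\ref{lem:incr}]
Let $\varepsilon_t=\eta_t[F_{t-1}(\beta_t)-F_{t-1}(\beta_{t-1})]$. By \eqref{eq:lip} and \eqref{eq:step}, $|\varepsilon_t|\le\eta_ts_{t-1}/16$. Since $x^t$ is proportional to $e^{-\eta_t(L^{t-1}+\ell^{t-1})}$, the rest of $\eta_t(\hat R^t-\hat R^{t-1})$ is
\begin{align*}
 \eta_t[F_t(\beta_t)-F_{t-1}(\beta_t)]
 &=\eta_t\E_t\ell^t+\log\E_te^{-\eta_t\Delta\ell^t}-\log\E_te^{\eta_t\ell^{t-1}}\\
 &=\psi_{x^t}(-\eta_t\Delta\ell^t)-\psi_{x^t}(\eta_t\ell^{t-1}).
\end{align*}
Let $\alpha_t$ and $\gamma_t$ be these two values of $\psi_{x^t}$. Lemma~\ref{lem:tilt}(b) gives their stated bounds, and also shows that both lie in $[0,0.6\eta_t^2]$. Hence
\[
 s_t\le0.6\eta_t+s_{t-1}/16 .
\]
Induction from $s_0=0$ gives $s_t\le1$. By \eqref{eq:step}, consecutive step sizes then differ by a factor of at most $1+1/(16\beta)\le1.001$. With this ratio, the same induction gives $s_t\le\eta_t$. Finally, $p_t\le2\eta_t^2$ and $v_t\le\eta_t^2/4$, so $m_t\le(2+0.25+2.001)\eta_t^2\le5\eta_t^2$.
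\end{proof}

\section{Proof of the Bounds on Differences of Expectations}\label{app:diff}
\begin{proof}[Proof of Lemma~\ref{lem:diff}]
Fix $t$, with $t\ge2$ whenever the minus sign is used. Let $Y^\pm$ be the product of the strategies of round $t\pm1$, each recomputed with the step size $\eta_{j,t}$ of round $t$. We first compare round $t$ with $Y^\pm$, and then restore the true step sizes.

By \eqref{eq:caoh}, $Y^\pm$ is the tilt of $\bigotimes_jx_j^t$ by $\xi^\pm=\sum_j\xi_j^\pm$, where $\xi_j^\pm$ depends only on the $j$th action:
\[
 \xi_j^+=-\eta_{j,t}\bigl(\ell_j^{t-1}+2\Delta\ell_j^t\bigr),\qquad
 \xi_j^-=\eta_{j,t}\bigl(\ell_j^{t-1}+\Delta\ell_j^{t-1}\bigr).
\]
Each $\xi_j^\pm$ has values in an interval of length $3/\beta\le0.1$. The term $\ell_j^{t-1}$ cancels in $\xi_j^++\xi_j^-$. Since $(y+cz)^2\le5(y^2+z^2)$ for $|c|\le2$, we get
\begin{equation}\label{eq:vars}
 \Var_t(\xi_j^\pm)\le5(p_{j,t}+v_{j,t}),\qquad \Var_t(\xi_j^++\xi_j^-)\le5p_{j,t}.
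\end{equation}
Apply Lemma~\ref{lem:tilt}(a) to the product, split $\psi$ over the independent summands, and apply Lemma~\ref{lem:tilt}(b) to each. This gives
\begin{equation}\label{eq:frozen}
 |\E_{Y^\pm}h-\E_th-\Cov_t(h,\xi^\pm)|\le3\sum_j(p_{j,t}+v_{j,t}).
\end{equation}

Now move each step size from $\eta_{j,t}$ to $\eta_{j,t\pm1}$, one factor at a time. The moving factor has the form $y=\softmax(-\eta V)$ for a fixed vector $V$. Let $g$ be $h$ averaged over the other factors, so that $|g_a-\ip yg|\le1$. Then
\[
 \Bigl|\frac{\partial\ip yg}{\partial\log\eta}\Bigr|
 =\Bigl|\sum_ay_a\bigl(g_a-\ip yg\bigr)\log y_a\Bigr|
 \le\sum_ay_a\log\frac1{y_a}\le\log d .
\]
By \eqref{eq:step} and Lemma~\ref{lem:incr}, $\log\eta$ moves by at most $1.001\,\eta_{j,t}(s_{j,t}+s_{j,t-1})/\Lambda_d$. So the $j$th move changes the mean of $h$ by at most $\eta_{j,t}(s_{j,t}+s_{j,t-1})$. Adding these errors to \eqref{eq:frozen} yields
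\[
 |\E_{t\pm1}h-\E_th-\Cov_t(h,\xi^\pm)|\le3\sum_jm_{j,t}.
\]
For \eqref{eq:first}, take the plus sign. For \eqref{eq:second}, add the two expansions, so that the covariance becomes $\Cov_t(h,\xi^++\xi^-)$. In both cases, Cauchy--Schwarz, independence and \eqref{eq:vars} bound the covariance by the stated square root.
\end{proof}

\end{document}
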